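\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathscr{A}}
\def\HH{\mathscr{H}}
\def\RR{\mathscr{R}}
\newcommand{\Hn}[1]{\mathcal{H}^{(#1)}(a,I)}
\newcommand{\mx}[1]{\mathbf{#1}}
\renewcommand\phi{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the strong Haagerup inequality]{A short proof of the strong Haagerup inequality for free $\mathscr{R}$-diagonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short Hilbert space proof of the strong Haagerup inequality of Kemp and Speicher. Multiplication by one free Haar unitary puts a free $\RR$-diagonal family into $2\times2$ triangular form. An induction using only the Cauchy--Schwarz inequality then shows that the Haagerup constant in degree $n$ is at most $\sqrt{en}$ times the constant in degree one. This recovers the whole theorem, and lowers its general constant from $2^{10}\sqrt e\,\|a\|^2/\|a\|_2^2$ to $2\sqrt e\,\|a\|/\|a\|_2$. The same induction yields de la Salle's operator norm inequality with matrix coefficients.
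\end{abstract}

\maketitle

\section{Introduction}

Polynomials in free random variables can obey much better norm estimates when no adjoints occur in them. The basic example of this improvement concerns the following inequality.

\begin{theorem}[\cite{Haagerup}, Lemma 1.4]
If $f$ is a function on the free group $\F_k$ which vanishes off the reduced words of length $n$, then convolution by $f$ has norm at most $(n+1)\|f\|_2$ on $\ell^2(\F_k)$.
\end{theorem}

Kemp and Speicher \cite{KS} discovered that the growth drops to order $\sqrt n$ when the words contain no inverses. Their main theorem says that the same is true with any $\ast$-free identically distributed $\RR$-diagonal elements in place of the generators. The purpose of this paper is to give a simple proof of that theorem.

\medskip

The proof in \cite{KS} expands the $2m$th moments of a polynomial over non-crossing partitions. It bounds the cumulants by M\"obius inversion, dominates them by those of an auxiliary element $b$ built from free Poisson variables, and concludes with Larsen's theorem \cite{Larsen} that
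\begin{equation}\label{Larsen}
\|b^n\|\le\sqrt{en}\,\|b\|\,\|b\|_2^{n-1}
\end{equation}
for $\RR$-diagonal $b$. The factor $\sqrt n$ thus comes from \eqref{Larsen}, which rests on the analytic transforms of free probability, as does Kargin's related bound for products \cite{Kargin}. Two generalizations provide other proofs: de la Salle \cite{dlS} allows operator coefficients, and Brannan \cite{Brannan} replaces freeness by quantum symmetry. Both depend on a finer study of non-crossing partitions.

\medskip

The closest predecessor in method is the work of Kemp and Miyagawa \cite[Section 1.1]{KM}. They treat free circular elements on the Fock space, by a strong induction on the degree which bounds the off-diagonal terms of $T^\ast T$. Their argument extends to $q$-circular systems, but it does not cover general $\RR$-diagonal elements, and it loses in the constant.

\medskip

We also work on a Hilbert space and induct on the degree. We realize the variables as upper triangular $2\times2$ operator matrices and apply them, one at a time, to a fixed vector. Each step adds a bounded increment, so the triangle inequality would give growth of order $n$. However, the increment is orthogonal to what has already accumulated, up to an error controlled by the mass that the second component loses at that step. Mass can be lost only once, and so the growth is of order $\sqrt n$. We have not found this recursion in the literature. The other ingredients are standard, and are credited where they appear.

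\begin{definition}
Let $a\ne0$ be $\RR$-diagonal, and let $(a_i)_{i\in I}$ be $\ast$-free copies of $a$ in a $C^\ast$-probability space $(\A,\phi)$, with $I$ any non-empty set. For $\mx i\in I^n$ write $|\mx i|=n$ and $a_{\mx i}=a_{i_1}\cdots a_{i_n}$. As in \cite{KS}, the {\bf $n$-particle space} $\Hn n$ consists of the $L^2$-convergent sums
\[ T=\sum_{|\mx i|=n}\lambda_{\mx i}a_{\mx i},\qquad \lambda_{\mx i}\in\C. \]
\end{definition}

\begin{theorem}\label{main}
Let $K$ be the least constant such that $\|y\|\le K\|y\|_2$ for all $y\in\Hn1$. Then for all $n\ge1$ and $T\in\Hn n$,
\[ \|T\|\le \sqrt e\,K\sqrt n\,\|T\|_2. \]
Moreover $K\le2\|a\|/\|a\|_2$, and $K=\|a\|/\|a\|_2$ if the free cumulants of $a$ are non-negative.
\end{theorem}

Theorem 1.3 of \cite{KS} is this inequality with $\sqrt e\,K$ replaced by $2^{10}\sqrt e\,\|a\|^2/\|a\|_2^2$ in general, and by $\sqrt e\,\|a\|/\|a\|_2$ for non-negative cumulants. Since $\|a\|_2\le\|a\|$, both assertions follow. We do not use \eqref{Larsen}; it comes out as the case $|I|=1$.

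\medskip

Section \ref{background} lists the textbook facts on which we rely. Section \ref{circular} shows the idea for circular elements and Haar unitaries. Section \ref{general}, which does not depend on Section \ref{circular}, contains the proof of Theorem \ref{main}. Section \ref{coefficients} applies the method to operator coefficients.

\section{Free Probability Background}\label{background}

The material recalled here can be found in \cite{NS} and \cite{VDN}. For a projection $Q$ we write $Q^\perp=1-Q$.

\subsection{States and norms}\label{norms}
A $C^\ast$-probability space is a unital $C^\ast$-algebra $\A$ with a faithful state $\phi$. Suppose that an operator $y'$ has, in some state, the same $\ast$-moments as $y\in\A$. Then by faithfulness of $\phi$,
\begin{equation}\label{transfer}
\|y\|=\lim_{m\to\infty}\phi\big((y^\ast y)^m\big)^{1/2m}\le\|y'\|.
\end{equation}
Upper bounds for norms may therefore be proved in any model of the joint $\ast$-distribution.

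We put $\|y\|_2^2=\max\{\phi(y^\ast y),\phi(yy^\ast)\}$. For a trace, which is the setting of \cite{KS}, this is the usual $L^2$-norm. Our proof does not need a trace.

\subsection{Free products}
Given $C^\ast$-probability spaces $(\A_j,\phi_j)$, let $\HH_j^\circ=L^2(\A_j,\phi_j)\ominus\C1$ and
\[ \HH=\C\Omega\oplus\bigoplus_{m\ge1}\ \bigoplus_{j_1\ne j_2,\,\ldots,\,j_{m-1}\ne j_m}\HH_{j_1}^\circ\otimes\cdots\otimes\HH_{j_m}^\circ. \]
Let $Q_j$ be the projection onto the summands with $j_1=j$. These projections are mutually orthogonal. One identifies $\HH$ with $L^2(\A_j,\phi_j)\otimes Q_j^\perp\HH$, so that $Q_j^\perp\HH$ becomes $1\otimes Q_j^\perp\HH$, and lets $\A_j$ act on the first factor. In particular,
\begin{equation}\label{compression}
Q_j^\perp\,b\,Q_j^\perp=\phi_j(b)\,Q_j^\perp,\qquad b\in\A_j.
\end{equation}
The vector state of $\Omega$ restricts to $\phi_j$ on $\A_j$, and makes the $\A_j$ free.

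\subsection{$\RR$-diagonal elements}
The free cumulants are determined by the formula
\begin{equation}\label{mc}
\phi(b_1\cdots b_m)=\sum_{\pi\in NC(m)}\kappa_\pi[b_1,\ldots,b_m],
\end{equation}
where $\kappa_\pi$ is a product of cumulants, one for each block of the non-crossing partition $\pi$. Mixed cumulants of free variables vanish. An element $a$ is {\em $\RR$-diagonal} if all cumulants in $a$ and $a^\ast$ vanish, except possibly those of even order in which $a$ and $a^\ast$ alternate.

Consequently all odd $\ast$-moments of the family $(a_i)$ vanish. Also, for $|\mx i|=|\mx j|=n$,
\begin{equation}\label{orth}
\phi(a_{\mx i}^\ast a_{\mx j})=\delta_{\mx i\mx j}\,\phi(a^\ast a)^n,\qquad
\phi(a_{\mx i}a_{\mx j}^\ast)=\delta_{\mx i\mx j}\,\phi(aa^\ast)^n.
\end{equation}
Indeed, an alternating block in these words must be a pair joining the two halves, so only the nested pairing contributes to \eqref{mc}. Hence
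\begin{equation}\label{two norm}
\Big\|\sum_{|\mx i|=n}\lambda_{\mx i}a_{\mx i}\Big\|_2=\|a\|_2^n\,\|\lambda\|_2.
\end{equation}
(When $\phi(a^\ast a)\ne\phi(aa^\ast)$, taking $T=a_i^n$ in \eqref{orth} shows that the theorem is false for the smaller of the two one-sided $L^2$-norms. This explains the maximum in Section \ref{norms}.)

Finally, we need the usual reformulation of the definition.

\begin{theorem}[\cite{NS}, Theorem 15.10]\label{invariance}
Let $u$ be a Haar unitary which is $\ast$-free from $a$. Then $a$ is $\RR$-diagonal if and only if $ua$ and $a$ have the same $\ast$-distribution.
\end{theorem}

\section{Circular Elements and Haar Unitaries}\label{circular}

We begin with variables which split into a creation part and an annihilation part. Here the induction needs no preparation, and it gives the best constant.

\begin{proposition}\label{warm up}
Let $I$ be finite, let $l_i,m_i$ $(i\in I)$ be contractions on a Hilbert space whose $2|I|$ ranges are mutually orthogonal, and let $x_i=l_i+m_i^\ast$. Then for $n\ge1$,
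\[ \Big\|\sum_{|\mx i|=n}\lambda_{\mx i}x_{\mx i}\Big\|^2\le\Big(1+\frac1n\Big)^n(n+1)\,\|\lambda\|_2^2. \]
\end{proposition}

\begin{proof}
Let $R$ project onto the closed span of the ranges of the $m_i$. Fix a unit vector $\xi$, put $\xi_{\mx j}=m_{j_1}^\ast\cdots m_{j_k}^\ast\xi$, and define
\[ s_k=\sup_{\|\lambda\|_2\le1}\Big\|\sum_{|\mx j|=k}\lambda_{\mx j}x_{\mx j}\xi\Big\|,\qquad
r_k^2=\sum_{|\mx j|=k}\|\xi_{\mx j}\|^2,\qquad d_k^2=\sum_{|\mx j|=k}\|R^\perp\xi_{\mx j}\|^2. \]
Since $\sum_im_im_i^\ast\le R$, we have $r_1\le1$ and $r_{k+1}^2\le r_k^2-d_k^2$. Since $m_i^\ast l_j=0$,
\[ \sum_{|\mx i|=k}\lambda_{\mx i}x_{\mx i}\xi=\sum_il_i\Big(\sum_{|\mx j|=k-1}\lambda_{i\mx j}x_{\mx j}\xi\Big)+\sum_{|\mx i|=k}\lambda_{\mx i}\xi_{\mx i}. \]
Let $\|\lambda\|_2\le1$. The first term on the right lies in $\ker R$ and has norm at most $s_{k-1}$. The second has norm at most $r_k$, and its component in $\ker R$ has norm at most $d_k$. So $s_k^2\le s_{k-1}^2+2s_{k-1}d_k+r_k^2$. Using $2s_{k-1}d_k\le s_{k-1}^2/n+nd_k^2$, we get
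\[ s_k^2+nr_{k+1}^2\le\Big(1+\frac1n\Big)\big(s_{k-1}^2+nr_k^2\big). \]
Iterate this $n$ times, starting from $s_0^2+nr_1^2\le n+1$.
\end{proof}

Free circular elements have this form, with $l_i,m_i$ creation operators on the full Fock space. For them the constant is exactly $\|c^n\|^2$, where $c$ is a standard circular element \cite{Larsen,KS}. The generators $u_i$ of $\F_k$ have this form too, by a splitting used by Haagerup and Pisier \cite{HP}. If $E_i^\pm$ projects onto the reduced words beginning with $u_i^{\pm1}$, then $u_i=E_i^+u_i+(E_i^-u_i^\ast)^\ast$. This gives the free semigroup inequality with the constant of the journal version of \cite{KS}.

\begin{corollary}
If $f$ is supported on the words of length $n$ in the generators of $\F_k$, without inverses, then convolution by $f$ has norm at most $\sqrt{e(n+1)}\,\|f\|_2$ on $\ell^2(\F_k)$.
\end{corollary}

\section{General $\RR$-diagonal Elements}\label{general}

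We construct the triangular model in Section \ref{model}, carry out the induction in Section \ref{induction}, and finish by estimating $K$ in Section \ref{degree one}. Until the final proof, $I$ is finite and $\|a\|_2=1$.

\subsection{A triangular model}\label{model}
Let $\HH$ be the free product Hilbert space of $(\A,\phi)$ and the $C^\ast$-algebra of a Haar unitary $u$. Let $Q$ be the projection onto the tensors whose first factor comes from $\A$, and set
\[ P=Q^\perp,\qquad x_i=ua_i. \]
The first assertion below is the known invariance under free complexification, which is also a starting point of \cite{Brannan}.

\begin{lemma}\label{relations}
The families $(x_i)$ and $(a_i)$ have the same joint $\ast$-distribution. For all $i,j,l\in I$ and $\eta,\eta_i\in\HH$,
\begin{gather}
Qx_iP=0,\label{T1}\\
\Big\|\sum_ix_iP\eta_i\Big\|^2\le\sum_i\|\eta_i\|^2,\qquad \sum_i\|Qx_i\eta\|^2\le\|\eta\|^2,\label{T2}\\
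Px_l^\ast x_ix_j^\ast Q=0.\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
Write $\sim$ for equality of joint $\ast$-distributions. In a larger space, take Haar unitaries $u_i$ such that $\A$, $u$ and the $u_i$ are all $\ast$-free. The $u_ia_i$ are $\ast$-free, so $(u_ia_i)\sim(a_i)$ by Theorem \ref{invariance}. Both families are $\ast$-free from $u$, whence $(uu_ia_i)\sim(ua_i)$. But the $uu_i$ are again $\ast$-free Haar unitaries, $\ast$-free from $\A$, so also $(uu_ia_i)\sim(a_i)$.

By \eqref{compression}, $PbP=\phi(b)P$ for $b\in\A$. Likewise $QuQ=0$, since $Q$ is orthogonal to the projection belonging to $u$. Thus $Qu=QuP$, and we compute
\begin{align*}
Qx_iP&=Qu\,Pa_iP=\phi(a_i)\,QuP=0,\\
Px_i^\ast x_jP&=Pa_i^\ast a_jP=\delta_{ij}\,\phi(a^\ast a)\,P,\\
Qx_ix_j^\ast Q&=Qu\,Pa_ia_j^\ast P\,u^\ast Q=\delta_{ij}\,\phi(aa^\ast)\,Q,\\
Px_l^\ast x_ix_j^\ast Q&=Pa_l^\ast a_ia_j^\ast P\,u^\ast Q=\phi(a_l^\ast a_ia_j^\ast)\,Pu^\ast Q=0.
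\end{align*}
The middle two lines show that the row $(x_iP)_i$ and the column $(Qx_i)_i$ are contractions, which is \eqref{T2}.
\end{proof}

\subsection{From degree one to degree $n$}\label{induction}
By \eqref{two norm} and the definition of $K$, we have $\|\sum_i\mu_ix_i\|\le K\|\mu\|_2$ for all scalars $\mu_i$. This bound and \eqref{T1}--\eqref{T3} are all that the next lemma uses.

\begin{lemma}\label{key}
For $n\ge1$, $\ \big\|\sum_{|\mx i|=n}\lambda_{\mx i}x_{\mx i}\big\|\le K\sqrt{en}\,\|\lambda\|_2$.
\end{lemma}

\begin{proof}
Let $R$ project onto the closed span of the ranges of the operators $x_j^\ast Q$. Then $Qx_i=Qx_iR$, and by \eqref{T3} the range of each $x_iR$ is orthogonal to the range of each $x_lP$. Fix a unit vector $\xi$, put $\xi_{\mx j}=Qx_{\mx j}\xi$, and define for $k\ge1$
\[ s_k=\sup_{\|\lambda\|_2\le1}\Big\|\sum_{|\mx j|=k}\lambda_{\mx j}x_{\mx j}\xi\Big\|,\qquad
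r_k^2=\sum_{|\mx j|=k}\|\xi_{\mx j}\|^2,\qquad d_k^2=\sum_{|\mx j|=k}\|R^\perp\xi_{\mx j}\|^2. \]
Then $s_1\le K$, and $r_1\le1$ by \eqref{T2}. By \eqref{T1}, $\xi_{i\mx j}=Qx_i\xi_{\mx j}=Qx_iR\xi_{\mx j}$, so \eqref{T2} gives
\begin{equation}\label{r}
r_{k+1}^2\le r_k^2-d_k^2.
\end{equation}

Now take $\lambda\in\ell^2(I^{k+1})$ with $\|\lambda\|_2\le1$. For $|\mx j|=k$ put $y_{\mx j}=\sum_i\lambda_{i\mx j}x_i$, so that $\sum_{\mx j}\|y_{\mx j}\|^2\le K^2$. Inserting $1=P+Q$ after the first letter, we obtain
\[ \sum_{i,\mx j}\lambda_{i\mx j}x_ix_{\mx j}\xi=v+w,\qquad
v=\sum_ix_iP\Big(\sum_{\mx j}\lambda_{i\mx j}x_{\mx j}\xi\Big),\qquad w=\sum_{\mx j}y_{\mx j}\xi_{\mx j}. \]
Here $\|v\|\le s_k$ by \eqref{T2}, and $\|w\|\le Kr_k$ by Cauchy--Schwarz. Since $v$ is orthogonal to every $y_{\mx j}R\xi_{\mx j}$,
\[ |\langle v,w\rangle|=\Big|\Big\langle v,\sum_{\mx j}y_{\mx j}R^\perp\xi_{\mx j}\Big\rangle\Big|\le Ks_kd_k. \]
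Therefore
\begin{equation}\label{s}
s_{k+1}^2\le s_k^2+2Ks_kd_k+K^2r_k^2.
\end{equation}
Use $2Ks_kd_k\le s_k^2/n+nK^2d_k^2$ in \eqref{s}, and add $nK^2$ times \eqref{r}. The terms in $d_k$ cancel, leaving
\[ s_{k+1}^2+nK^2r_{k+1}^2\le\Big(1+\frac1n\Big)\big(s_k^2+nK^2r_k^2\big). \]
As $s_1^2+nK^2r_1^2\le(1+\frac1n)\,nK^2$, we conclude that $s_n^2\le(1+\frac1n)^n\,nK^2\le enK^2$.
\end{proof}

\subsection{The inequality in degree one}\label{degree one}
The first bound in the next lemma is a weak form of Voiculescu's inequality \cite{Voiculescu}, with its standard proof; see also \cite{HP,RX}.

\begin{lemma}\label{linear}
Let $y=\sum_i\mu_ia_i$ with $\|\mu\|_2=1$. Then $\|y\|\le2\|a\|$. If the free cumulants of $a$ are non-negative, then $\|y\|\le\|a\|$.
\end{lemma}

\begin{proof}
By \eqref{transfer}, we may let the $a_i$ act on the free product Hilbert space of the algebras $C^\ast(1,a_i)$. There $Q_i^\perp a_iQ_i^\perp=0$ by \eqref{compression}, so
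\begin{equation}\label{split}
a_i=Q_ia_i+Q_i^\perp a_iQ_i.
\end{equation}
The operators $Q_ia_i$ have mutually orthogonal ranges, and so do the adjoints of the $Q_i^\perp a_iQ_i$. Hence $\sum_i\mu_iQ_ia_i$ and $\sum_i\mu_iQ_i^\perp a_iQ_i$ each have norm at most $\|a\|$.

Since mixed cumulants vanish, $y$ is $\RR$-diagonal, and its alternating cumulants of order $2p$ are those of $a$ multiplied by $\sum_i|\mu_i|^{2p}\le1$. If those of $a$ are non-negative, \eqref{mc} gives $\phi((y^\ast y)^m)\le\phi((a^\ast a)^m)$ for all $m$, and so $\|y\|\le\|a\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale $a$ so that $\|a\|_2=1$; then $\|T\|_2=\|\lambda\|_2$ by \eqref{two norm}. A finite sum $T$ involves only finitely many $a_i$. For such sums Lemma \ref{linear} gives the bounds in degree one, while \eqref{transfer} and Lemmas \ref{relations} and \ref{key} give
\[ \|T\|\le\Big\|\sum_{|\mx i|=n}\lambda_{\mx i}x_{\mx i}\Big\|\le K\sqrt{en}\,\|T\|_2. \]
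The partial sums of any $T\in\Hn n$ are therefore Cauchy in norm, and the bounds pass to the limit. Finally, $K\ge\|a\|/\|a\|_2$ because $a_i\in\Hn1$.
\end{proof}

\section{Operator Coefficients}\label{coefficients}

To close, we let the weight in the induction vary from step to step. Let $(\lambda_{\mx i})_{|\mx i|=n}$ be a finitely supported family of $N\times N$ matrices. For $0\le l\le n$, let $M_l$ be the block matrix $[\lambda_{\mx h\mx j}]$ with rows $\mx h\in I^l$ and columns $\mx j\in I^{n-l}$. De la Salle \cite{dlS} proved the following inequality with $4^5\|a\|^2\|a\|_2^{n-2}$ in place of $2\|a\|\,\|a\|_2^{n-1}$. He also obtained $L^p$ versions, which we do not consider.

\begin{theorem}
For $n\ge1$,
\[ \Big\|\sum_{|\mx i|=n}\lambda_{\mx i}\otimes a_{\mx i}\Big\|\le2\sqrt e\,\|a\|\,\|a\|_2^{n-1}\Big(\sum_{l=0}^n\|M_l\|^2\Big)^{1/2}. \]
\end{theorem}

\begin{proof}
Assume that $I$ is finite, $\|a\|_2=1$ and $\lambda\ne0$. The state $\mathrm{tr}\otimes\phi$ is faithful, so \eqref{transfer} applies to matrices over $\A$. For rectangular matrices $B_i$, the splitting \eqref{split} gives
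\[ \Big\|\sum_iB_i\otimes a_i\Big\|\le\|a\|\Big(\Big\|\sum_iB_i^\ast B_i\Big\|^{1/2}+\Big\|\sum_iB_iB_i^\ast\Big\|^{1/2}\Big), \]
and the same bound then holds for $x_i=ua_i$. For $0\le k<n$, let $K_k$ be the norm of the block matrix $Y_k=[\sum_i\lambda_{\mx hi\mx j}\otimes x_i]$, with rows $\mx h\in I^{n-k-1}$ and columns $\mx j\in I^k$. We obtain $K_k\le\|a\|(\|M_{n-k}\|+\|M_{n-k-1}\|)$, and hence
\[ \sum_{k=0}^{n-1}K_k^2\le t:=4\|a\|^2\sum_{l=0}^n\|M_l\|^2. \]

Let $x_i,P,Q,R$ act on the second factor of $\C^N\otimes\HH$. Fix a unit vector $\xi$ in this space, and define $\xi_{\mx j},r_k,d_k$ as in Lemma \ref{key}, so that \eqref{r} holds. This time let $s_k$ be the norm of the column
\[ \zeta_k=\Big(\sum_{|\mx j|=k}(\lambda_{\mx h\mx j}\otimes x_{\mx j})\xi\Big)_{\mx h\in I^{n-k}}. \]
Then $\zeta_1=Y_0\xi$. For $1\le k<n$ we have $\zeta_{k+1}=v+w$, where $v(\mx h)=\sum_ix_iP\zeta_k(\mx hi)$ and $w=Y_k(\xi_{\mx j})_{|\mx j|=k}$. As before, $\|v\|\le s_k$, $\|w\|\le K_kr_k$, and $v$ is orthogonal to $Y_k(R\xi_{\mx j})_{|\mx j|=k}$. So \eqref{s} holds with $K_k$ in place of $K$. Using $2K_ks_kd_k\le K_k^2s_k^2/t+td_k^2$, we find
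\[ s_{k+1}^2+tr_{k+1}^2\le(1+K_k^2/t)\,(s_k^2+tr_k^2),\qquad s_1^2+tr_1^2\le(1+K_0^2/t)\,t. \]
Thus $\|\sum_{\mx i}(\lambda_{\mx i}\otimes x_{\mx i})\xi\|^2=s_n^2\le t\prod_k(1+K_k^2/t)\le et$. Lemma \ref{relations} and \eqref{transfer} carry this bound over to the $a_i$.
\end{proof}

\end{document}
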